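\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\He}{\mathrm{He}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\vol}{\mathrm{vol}}

\title{\bf All cusps of an apparent contour can be real}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The apparent contour of a general surface of degree $d$ in $3$-space has
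$d(d-1)(d-2)$ cusps. We show that all of them can be real, for every $d$.
This settles a question of Esterov, Vladimirov and Yuran, whose answer was known for $d\le 4$.
Our surfaces arise by applying the heat flow to a union of planes.
The nodes of their contours are real as well, and the construction
works for all contact types in all dimensions.
For each type we determine every possible real count.
We also prove an asymptotic version for arbitrary Newton polytopes.
\end{abstract}

\section{Introduction}

Let us deform a union of five planes in $3$-space by means of a real parameter $t$:
\begin{equation}\label{eq:quintic}
P\,=\,\prod_{i=1}^5\bigl(z-2^i-4^ix-8^iy\bigr),\qquad
f\,=\,P+\frac t2\,\frac{\partial^2P}{\partial z^2}+\frac{t^2}8\,\frac{\partial^4P}{\partial z^4}.
\end{equation}
The discriminant of $f$ with respect to $z$ defines a plane curve of degree $20$.
It is the {\em apparent contour}, or branch curve, of the quintic surface $\{f=0\}$ seen along the $z$-axis.
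For $t=0$ it is supported on ten lines. These meet in $10$ triple points and in $15$ further crossings.
When $t$ moves away from zero, each triple point breaks into six cusps, over which $f$ has a triple root.
Each crossing breaks into four nodes, over which $f$ has two double roots.
We shall see that these $60$ cusps and $60$ nodes are all real for small $t>0$,
while none of them is real for small $t<0$.

For a general surface of degree $d$, the contour has $d(d-1)(d-2)$ cusps and
$\frac12d(d-1)(d-2)(d-3)$ nodes over $\bC$.
Esterov, Vladimirov and Yuran \cite[Remark 1.8(4)]{EVY} pose the problem of deciding whether
every degree admits a real surface for which all cusps are real.
The case $d=3$ is classical, and the contours of real cubics were classified by
Finashin and Kharlamov \cite{FK}. The case $d=4$ was verified by computer in work of
Esterov, Mohr and Mukhina \cite{EMM}. To our knowledge, no degree $d\ge5$ had been settled.
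We give an affirmative answer for all $d$.

The problem is an instance of Fulton's question of how many solutions to
an enumerative problem can be real; see Sottile's book \cite{Sot}.
For tangency problems the answer can go either way.
All $3264$ conics tangent to five conics can be real \cite{RTV}, whereas
Klein \cite{Kle} showed that at most one third of the flexes of a smooth plane curve are real.
The local counterpart of our problem is the existence of M-deformations of map germs,
studied by Rieger and Ruas \cite{RR}.

Our construction joins two known ideas. One is the degeneration of a surface to planes,
with the count of six cusps and four nodes seen above. This is familiar from Moishezon's
work on branch curves \cite{Moi}. The other is that a multiple root splits under the heat flow
like the roots of a Hermite polynomial; see for instance \cite[Section 3]{Pol}.
The point is that a single differential operator creates the right local picture
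at all vertices of the arrangement at once. This matters because the cusps and nodes far outnumber the
coefficients of the surface.

The article is structured as follows. Section \ref{sec2} sets up the problem
for a hypersurface in $\bP^{n+1}$. Here cusps and nodes are replaced by lines through a point
with prescribed orders of contact. The main result is Theorem \ref{thm:main} in Section \ref{sec3}.
It makes these lines real for all contact types simultaneously.
Corollary \ref{cor:surface} is the case of surfaces.
In Section \ref{sec4} we examine the discriminant along which contact lines collide.
We deduce that, for each type, the real count takes every even value
from zero to the complex count (Theorem \ref{thm:range}).

The remaining sections concern other Newton polytopes.
Section \ref{sec5} treats rational curves and hypersurfaces in $\bP^n\times\bP^1$.
These serve as building blocks in Section \ref{sec6}, where we show that
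asymptotically all cusps can be real for the dilates of any lattice polytope (Theorem \ref{thm:toric}).

\section{Contact Lines and Their Count}\label{sec2}

Fix integers $d>n\ge1$ and write $[d]=\{1,\ldots,d\}$.
We use coordinates $[x_0:\cdots:x_n:z]$ on $\bP^{n+1}$, and we project from $p=[0:\cdots:0:1]$.
A hypersurface $X$ of degree $d$ that misses $p$ is given by a form
\[
F(x,z)\,=\,z^d+a_1(x)z^{d-1}+\cdots+a_d(x),
\]
where $a_i$ is homogeneous of degree $i$. These forms make up a complex affine space $\cA$.
Its real points are denoted by $\cA_\bR$.

The lines through $p$ correspond to the points $x\in\bP^n$.
The {\em type} of the line $x$ is the list $\lambda=(\lambda_1\ge\cdots\ge\lambda_r)$
of those root multiplicities of $F(x,\,\cdot\,)$ which are at least two.
Its {\em excess} is $\sum_j(\lambda_j-1)$. This is $d$ minus the number of distinct roots.
One expects finitely many lines of excess $n$. Accordingly, let $\Lambda$ be the set of
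partitions $\lambda$ with parts $\lambda_j\ge2$ such that
\[
k\,:=\,\lambda_1+\cdots+\lambda_r\,=\,n+r\,\le\, d.
\]
The letters $r$ and $k$ always refer to the partition at hand.
Let $\Aut(\lambda)$ be the group that permutes equal parts of $\lambda$, and set
\[
D_\lambda\,=\,\frac{d!}{(d-k)!}\qquad{\rm and}\qquad N_\lambda\,=\,\frac{D_\lambda}{|\Aut(\lambda)|}.
\]

\begin{example}[$n=2$]\label{ex:surfaces}
The types of excess two are $(3)$ and $(2,2)$. For $F$ in a dense Zariski open subset of $\cA$,
the contour is a reduced curve of degree $d(d-1)$. It has an ordinary cusp at each line of type $(3)$,
a node at each line of type $(2,2)$, and no other singularities.
The two branches at a node come from the two points of tangency.
A modern account of these classical facts is given in \cite{CF}.
For $d=5$ we have $N_{(3)}=N_{(2,2)}=60$.
\end{example}

To write equations for the lines of type $\lambda\in\Lambda$, we introduce unknowns $s=(s_1,\ldots,s_r)$ and
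\[
G_s(z)\,=\,(z-s_1)^{\lambda_1}\cdots(z-s_r)^{\lambda_r}.
\]
Division of $F(x,z)$ by $G_s(z)$ leaves a remainder $R_0+R_1z+\cdots+R_{k-1}z^{k-1}$.
The coefficient $R_i$ is a form of degree $d-i$ in the $k+1$ variables $(x,s)$. We define the scheme
\[
Z_\lambda(F)\,=\,\{R_0=R_1=\cdots=R_{k-1}=0\}\,\subset\,\bP^k .
\]
This is a square system with B\'ezout number $D_\lambda$.
Wherever the $s_j$ are distinct, Hermite interpolation gives
an invertible linear change from the $R_i$ to the equations
\begin{equation}\label{eq:jets}
\partial_z^\nu F(x,s_j)\,=\,0\qquad\hbox{for $\,1\le j\le r\,$ and $\,0\le\nu<\lambda_j$.}
\end{equation}

\begin{lemma}\label{lem:excess}
Let $(x,s)\in Z_\lambda(F)$. Then $x\ne0$, and the line $x$ has excess at least $n$.
If the excess is $n$, then the $s_j$ are distinct, the quotient $F(x,\,\cdot\,)/G_s$
has simple roots different from the $s_j$, and the line has type $\lambda$.
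\end{lemma}

\begin{proof}
If $x=0$ then $G_s$ divides $z^d$, so $s=0$, which is impossible in $\bP^k$.
The polynomial $G_s$ has at most $r$ distinct roots, and the quotient has at most $d-k$.
Hence $F(x,\,\cdot\,)$ has at most $r+d-k=d-n$ distinct roots. Equality forces the stated conditions.
\end{proof}

A solution of a square system is {\em nondegenerate} if the Jacobian matrix is invertible there.
By the implicit function theorem, such a solution moves analytically when the system is perturbed,
and a real one stays real under real perturbations.
We also use B\'ezout's inequality \cite[Example 12.3.1]{Ful}, in the following form.
If $m$ divisors in a very ample class $H$ on a smooth projective $m$-fold have
$H^m$ isolated common points, then they have no other common points.

We call $F$ {\em regular} if no line through $p$ has excess greater than $n$ and,
for all $\lambda\in\Lambda$, every point of $Z_\lambda(F)$ is nondegenerate.
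A regular form $F\in\cA_\bR$ is {\em totally real} if every line of excess $n$
is real and meets $X$ in real points only.

\begin{proposition}\label{prop:count}
The regular forms are Zariski open in $\cA$. A regular form has exactly $N_\lambda$ lines of type $\lambda$,
for each $\lambda\in\Lambda$. The totally real forms are open in the Euclidean topology of $\cA_\bR$.
\end{proposition}

\begin{proof}
Excess greater than $n$ is a closed condition on $\cA\times\bP^n$, and being a degenerate solution
is a closed condition on $\cA\times\bP^k$. Both loci have closed images in $\cA$.
If $F$ is regular then $Z_\lambda(F)$ has $D_\lambda$ points by B\'ezout's Theorem.
By Lemma \ref{lem:excess}, the group $\Aut(\lambda)$ acts freely on these points, and its orbits are the lines of type $\lambda$.
If $F$ is totally real, then all points of $Z_\lambda(F)$ are real, and the quotients $F(x,\,\cdot\,)/G_s$
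have simple real roots. Both properties survive small real perturbations.
\end{proof}

\section{Reality Theorem}\label{sec3}

Our construction starts from real linear forms $\ell_1,\ldots,\ell_d$ in $x_0,\ldots,x_n$.
To a forest on the vertex set $[d]$ we attach the differences $\ell_i-\ell_{i'}$ along its edges.
We say that the $\ell_i$ are in {\em general position} if the following two conditions hold:
\begin{itemize}
\item[(G1)] For each forest with $n+1$ edges, the differences are linearly independent.
\item[(G2)] For each forest with $n$ edges, the differences together with $x_0$ are linearly independent.
\end{itemize}

\begin{example}[Powers of two]\label{ex:two}
The forms $\ell_i=\sum_{j=0}^n2^{i(j+1)}x_j$ are in general position.
Indeed, the span of the differences depends only on the vertex sets of the components of the forest.
We may thus assume that each component is a star centered at its largest vertex.
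Then the edges $i<i'$ have distinct smaller endpoints $i$. The coefficient of $x_j$ in $\ell_i-\ell_{i'}$
has $2$-adic valuation $i(j+1)$. By the rearrangement inequality, the expansion of any maximal minor
of the coefficient matrix has a unique term of least valuation. So all these minors are nonzero.
For $n=2$ and $d=5$ we recover the planes in \eqref{eq:quintic}.
\end{example}

We let the union of the hyperplanes $z=\ell_i(x)$ evolve by the heat equation in the variable $z$:
\begin{equation}\label{eq:heat}
F_0\,=\,\prod_{i=1}^d\bigl(z-\ell_i(x)\bigr),\qquad
F_t\,=\,\exp\Bigl(\frac{t\,x_0^2}{2}\,\partial_z^2\Bigr)F_0
\,=\,\sum_{i=0}^{\lfloor d/2\rfloor}\frac{t^ix_0^{2i}}{2^i\,i!}\,\partial_z^{2i}F_0 .
\end{equation}
Note that $F_t$ lies in $\cA$. Here is the central result of this article.

\begin{theorem}\label{thm:main}
Let $\ell_1,\ldots,\ell_d$ be in general position, and let $t\ne0$ be real and sufficiently close to zero.
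Then $F_t$ is regular. If $t>0$ then $F_t$ is totally real. If $t<0$ then none of its lines of excess $n$ is real.

In particular, there is a smooth real hypersurface $X\subset\bP^{n+1}$ of degree $d$ such that,
for every $\lambda\in\Lambda$, all $N_\lambda$ lines of type $\lambda$ through $p$ are real and meet $X$ in real points only.
\end{theorem}

\begin{corollary}\label{cor:surface}
For every $d\ge3$ there is a smooth real surface of degree $d$ in $\bP^3$ whose apparent contour has
$d(d-1)(d-2)$ real ordinary cusps, $\frac12d(d-1)(d-2)(d-3)$ real nodes with real branches,
and no other singular points over $\bC$.
\end{corollary}

The mechanism is visible for three planes.

\begin{example}[Cubic surfaces]\label{ex:cubic}
The heat flow takes $(z-x)(z-y)(z+x+y)$ to
\[
z^3-(x^2+xy+y^2)\,z+xy(x+y)+3tz.
\]
This has a triple root if and only if $x^2+xy+y^2=3t$ and $xy(x+y)=0$.
For $t>0$ we are intersecting an ellipse with three lines through its center, so all six solutions are real.
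At these solutions, $(x,y,-x-y)$ runs over the orderings of the roots of $w^3-3tw$.
The choice of deformation is essential. If we add the constant $t$ instead of $3tz$, then no cusp is real.
\end{example}

In general, the role of $w^3-3w$ is played by the {\em Hermite polynomial}
\[
\He_m(w)\,=\,\exp\bigl(-\tfrac12\partial_w^2\bigr)\,w^m .
\]
These are the monic orthogonal polynomials for the weight $e^{-w^2/2}$ on $\bR$.
Hence $\He_m$ has $m$ distinct real roots \cite[Theorem 3.3.1]{Sze}.

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:surface}]
By (G1), the form $F_0$ has no line of excess greater than $n$. This condition is open,
so it holds for $F_t$ when $t$ is small. Fix $\lambda\in\Lambda$.
We shall exhibit $D_\lambda$ nondegenerate points of $Z_\lambda(F_t)$ in the chart $\bC^k=\{x_0=1\}$.

Let $S=(S_1,\ldots,S_r)$ be an ordered tuple of disjoint subsets of $[d]$ with $|S_j|=\lambda_j$.
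There are $D_\lambda/(\lambda_1!\cdots\lambda_r!)$ such tuples.
Spanning trees on the sets $S_j$ form a forest with $n$ edges. Hence, by (G2), the $k$ functions
$\ell_i(x)-s_j$ with $i\in S_j$ are real affine coordinates on $\bC^k$.
Their common zero $(x^S,s^S)$ lies in $Z_\lambda(F_0)$. By Lemma \ref{lem:excess}, the numbers $s^S_j$
are distinct, and $\ell_i(x^S)=s^S_j$ holds only for $i\in S_j$.
In particular, different tuples $S$ give different points.

Write $t=\eps^2$, where $\eps$ is real or purely imaginary. We magnify a neighborhood of $(x^S,s^S)$
by introducing $k$ new unknowns $y_i$ through
\begin{equation}\label{eq:zoom}
\ell_i(x)-s_j\,=\,\eps\,y_i\qquad\hbox{for $\,i\in S_j\,$ and $\,1\le j\le r$.}
\end{equation}
For each $j$, the substitution $z=s_j+\eps w$ gives
\[
F_0(x,s_j+\eps w)\,=\,\eps^{\lambda_j}\,U_j(\eps y,\eps w)\prod_{i\in S_j}(w-y_i).
\]
Here $U_j$ is a real polynomial with constant term $\prod_{i\notin S_j}(s_j^S-\ell_i(x^S))\ne0$.
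The same substitution turns $t\,\partial_z^2$ into $\partial_w^2$. Therefore
\begin{equation}\label{eq:rescaled}
\eps^{-\lambda_j}F_t(x,s_j+\eps w)\,=\,
\exp\bigl(\tfrac12\partial_w^2\bigr)\Bigl[\,U_j(\eps y,\eps w)\prod_{i\in S_j}(w-y_i)\Bigr].
\end{equation}
The right hand side is a real polynomial in $(\eps,y,w)$.
If $y$ is bounded and $\eps\ne0$ is small, then the $s_j$ are distinct.
By \eqref{eq:jets}, the scheme $Z_\lambda(F_t)$ is then cut out by the coefficients of
$1,w,\ldots,w^{\lambda_j-1}$ in \eqref{eq:rescaled}, for $j=1,\ldots,r$.
These are $k$ equations in the $k$ unknowns $y_i$, and they remain meaningful at $\eps=0$.

At $\eps=0$ the factor $U_j$ is a nonzero constant, and the equations say that
$\exp(\frac12\partial_w^2)$ maps $\prod_{i\in S_j}(w-y_i)$ to $w^{\lambda_j}$.
This operator is an affine automorphism of the space of monic polynomials of degree $\lambda_j$.
Our system is thus equivalent to
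\begin{equation}\label{eq:limit}
\prod_{i\in S_j}(w-y_i)\,=\,\He_{\lambda_j}(w)\qquad\hbox{for $\,j=1,\ldots,r$.}
\end{equation}
The solutions are obtained by ordering the roots of each Hermite polynomial.
There are $\lambda_1!\cdots\lambda_r!$ of them, and they are real.
They are nondegenerate, because the Jacobian determinant of \eqref{eq:limit} is, up to sign,
a product of Vandermonde determinants in distinct roots.
Each of them extends to a nondegenerate solution $y(\eps)$, given by a convergent power series
with real coefficients.

As $S$ varies, we obtain $D_\lambda$ distinct nondegenerate points of $Z_\lambda(F_t)$.
By B\'ezout's inequality, there are no others in $\bP^k$.
Since $\Lambda$ is finite, this holds for all types at once when $t\ne0$ is small enough. Hence $F_t$ is regular.

Suppose $t>0$. Then $\eps$ is real, and so are all our points $(x,s)$.
As $\eps\to0$, the real monic polynomial $F_t(x,\,\cdot\,)/G_s$ tends to the product of the factors
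$z-\ell_i(x^S)$ with $i\notin S_1\cup\cdots\cup S_r$. This limit has simple real roots, by Lemma \ref{lem:excess}.
Hence $F_t$ is totally real.

Suppose $t<0$. Then $\eps$ is purely imaginary. For distinct $i,i'\in S_1$, equation \eqref{eq:zoom} gives
\[
\ell_i(x)-\ell_{i'}(x)\,=\,\eps\,\bigl(y_i(0)-y_{i'}(0)\bigr)+O(\eps^2).
\]
The number $y_i(0)-y_{i'}(0)$ is real and nonzero. So the left hand side is not real, and neither is $x$.

Finally, the totally real forms constitute a nonempty open subset of $\cA_\bR$, by Proposition~\ref{prop:count}.
Such a set is Zariski dense in $\cA$. It therefore contains a form for which $X$ is smooth.
For $n=2$ we may also require that this form is general in the sense of Example \ref{ex:surfaces}.
The branches at each node are then real because the two points of tangency are real.
\end{proof}

\section{Hurwitz Locus and Real Counts}\label{sec4}

Theorem \ref{thm:main} realizes the two extreme numbers of real lines.
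This section fills in the values between them. We fix one type $\lambda\in\Lambda$ throughout.

\begin{theorem}\label{thm:range}
As $F$ ranges over the regular forms in $\cA_\bR$, the number of real lines of type $\lambda$
takes precisely the values $0,2,4,\ldots,N_\lambda$. Each value is attained on a nonempty open subset of $\cA_\bR$,
and hence by a smooth hypersurface.
\end{theorem}

\begin{example}
The cusps for the cubic surface $z^3+a_2(x)z+a_3(x)=0$ are the intersection points of a conic and a cubic in $\bP^2$.
The real count is $0,2,4$ or $6$, and it changes when the two curves become tangent.
For quintic surfaces, Theorem \ref{thm:range} says that each of $0,2,\ldots,60$ occurs
as a number of real cusps, and also as a number of real nodes.
\end{example}

We need to understand the walls along which the count changes.
Let $\Omega\subset\cA$ be the set of forms $F$ such that no line has excess greater than $n$ and $Z_\lambda(F)$ is finite.
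This set is Zariski open. It contains $F_0$, by (G1) and (G2). Consider the incidence scheme
\[
\cZ\,=\,\bigl\{(F,x,s)\in\Omega\times\bP^k\,:\,(x,s)\in Z_\lambda(F)\bigr\}.
\]
The projection $\pi:\cZ\to\Omega$ is proper with finite fibers, so it is finite.
By Lemma \ref{lem:excess}, the group $\Aut(\lambda)$ acts freely on each fiber, and the orbits are the lines of type $\lambda$.
Let $\cR\subset\cZ$ be the locus of degenerate solutions. In analogy with \cite{Hur},
we call $\cH=\pi(\cR)$ the {\em Hurwitz locus}.
The next result says that only two lines collide at a general point of $\cH$.
The last step in its proof is the tangent space argument that underlies projective biduality \cite[Chapter 1]{GKZ}.

\begin{proposition}\label{prop:wall}
There is a Zariski closed set $E\subset\cH$, of codimension at least two in $\Omega$, with the following property.
For $F\in\cH\setminus E$, all degenerate points of $Z_\lambda(F)$ belong to the same line,
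and $\pi$ has local degree two at each of them.
\end{proposition}

\begin{proof}
We work near a point $(F,\xi,s)$ of $\cZ$. After relabeling coordinates, it lies in the chart $x_0=1$,
and $\cZ$ is defined by \eqref{eq:jets}. In this chart, the tangent space $T$ of $\cA$ consists of
the polynomials of degree at most $d$ in $x_1,\ldots,x_n,z$ that have no term $z^d$.
Since $k\le d$, Hermite interpolation shows that the equations \eqref{eq:jets} have independent differentials along $T$.
Thus $\cZ$ is smooth, of the same dimension as $\Omega$.

The derivative of the equation $\partial_z^\nu F(x,s_j)$ with respect to $s_j$ vanishes on $\cZ$ if $\nu\le\lambda_j-2$.
For $\nu=\lambda_j-1$ it vanishes nowhere on $\cZ$, by Lemma \ref{lem:excess}.
Hence the Jacobian determinant of \eqref{eq:jets} with respect to $(x,s)$ is a unit on $\cZ$ times
the determinant of the $n\times n$ matrix
\[
M\,=\,\bigl(\partial_{x_i}\partial_z^\nu F(x,s_j)\bigr).
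\]
Its rows are indexed by the pairs $(j,\nu)$ with $\nu\le\lambda_j-2$, and its columns by $i\in[n]$.
So $\det M$ is, up to a unit, the Jacobian determinant of $\pi$.
Let $h_1,\ldots,h_n$ be polynomials in $z$ of degree less than $d$.
Adding a small multiple of $\sum_i(x_i-\xi_i)h_i(z)$ to $F$ keeps our point in $\cZ$.
By Hermite interpolation again, this moves $M$ in an arbitrary direction.
Thus $M$ is a submersion from $\cZ$ to $\bC^{n\times n}$.
The generic determinant is reduced, and therefore $\cR=\{\det M=0\}$ is a reduced divisor.
Since $\pi$ is finite, $\cH$ is a hypersurface in $\Omega$.

At a general point of any component of $\cR$, the set $\pi^{-1}(\cH)$ agrees locally with $\cR$,
and $\cR\to\cH$ is a local isomorphism of smooth varieties. In suitable analytic coordinates we then have
$\pi(u_1,u_2,\ldots)=(u_1^e,u_2,\ldots)$. The Jacobian determinant $e\,u_1^{e-1}$ vanishes to order one, so $e=2$.
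In particular, the image of the differential $d\pi$ is the tangent hyperplane of $\cH$.
Remove from $\cR$ a dense Zariski open subset on which all this holds, and let $E$ be the image of what remains.

Let $F\in\cH\setminus E$ and $(F,\xi,s)\in\cR$. Write $T(\xi)\subset T$ for the subspace of forms that vanish
identically on the line $\xi$. Moving $F$ along $T(\xi)$ keeps $(F,\xi,s)$ in $\cZ$.
Hence $T(\xi)$ lies in the image of $d\pi$, which is the hyperplane $T_F\cH$.
If $\xi'\ne\xi$ is another line then $T(\xi)+T(\xi')=T$. Indeed, in each degree $i\ge1$, the conditions
$a_i(\xi)=0$ and $a_i(\xi')=0$ define different hyperplanes.
So $T(\xi')$ cannot lie in $T_F\cH$, and $\xi'$ carries no degenerate point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
A real form $F\in\Omega\setminus\cH$ has $N_\lambda$ lines of type $\lambda$.
Let $\rho(F)$ be the number of real ones. The function $\rho$ is locally constant, and it is congruent to $N_\lambda$ modulo two.
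Choose an open ball around $F_0$ in $\Omega\cap\cA_\bR$. For small $t>0$, this ball contains $F_t$ and $F_{-t}$.
By Theorem \ref{thm:main}, we have $\rho(F_t)=N_\lambda$ and $\rho(F_{-t})=0$. In particular, $\rho$ is always even.

The cone with apex $F_t$ over the real points of $E$ is a semialgebraic set of positive codimension in $\cA_\bR$.
We can thus join $F_t$ to a point near $F_{-t}$ by a segment in our ball that misses $E$.
The segment meets $\cH$ in finitely many points. Let $F$ be one of them.

By Proposition \ref{prop:wall}, the form $F$ has one double line and $N_\lambda-2$ simple lines of type $\lambda$.
The double line is real because it is unique. Under a small real perturbation of $F$, each simple line
remains real or remains non-real. The double line splits into two lines, which are both real or complex conjugate.
Hence $\rho$ changes by $0$ or $\pm2$ as the segment crosses $F$.
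On its way from $N_\lambda$ to $0$, it must take every even value.
Each value is taken on an open subset of $\cA_\bR$, and the regular forms are open and dense in $\cA_\bR$.
\end{proof}

\section{Rational Curves and Products}\label{sec5}

A rational curve of degree $d$ in $\bP^n$ is given by an $(n+1)$-dimensional space $V$ of binary forms of degree $d$.
The points of $\bP(V)$ are its hyperplane sections. They have types and excesses as in Section \ref{sec2}.
For general $V$, the number of sections of type $\lambda\in\Lambda$ is
the genus zero case of de Jonqui\`eres' formula \cite[\S VIII.5]{ACGH}:
\begin{equation}\label{eq:dJ}
J_\lambda\,=\,\frac{(d-n)!}{(d-k)!}\cdot\frac{\lambda_1\cdots\lambda_r}{|\Aut(\lambda)|}.
\end{equation}
It is known that the sections of type $(n+1)$ can all be real. Such curves are the
maximally inflected curves of Kharlamov and Sottile \cite{KS}. Hermite polynomials handle all types together.

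\begin{theorem}\label{thm:curves}
There is a nonempty open set of real spaces $V$ such that, for every $\lambda\in\Lambda$,
there are exactly $J_\lambda$ sections of type $\lambda$, and all of them are real with only real roots.
\end{theorem}

\begin{example}[$n=2$]
Some rational plane curve of degree $d$ has $3(d-2)$ real flexes and
$2(d-2)(d-3)$ real bitangents, each of which touches the curve in two real points.
\end{example}

We start from a linear system with base points. The condition $g(b)=0$ is then deformed to the vanishing of
\[
\varphi_{b,\eps}(g)\,=\,\sum_{i=0}^n\frac{(-\eps^2/2)^i}{i!}\,g^{(2i)}(b).
\]
This is a truncation of the backward heat flow. For $m\le n+1$ the truncation has no effect on $(w-\sigma)^m$, so
\begin{equation}\label{eq:phiHe}
\varphi_{0,1}\bigl((w-\sigma)^m\bigr)\,=\,\He_m(-\sigma).
\end{equation}
With a view to Section \ref{sec6}, we state the key step for Laurent polynomials.

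\begin{lemma}\label{lem:base}
Let $\lambda$ be a type of excess $n$, and let $b_1,\ldots,b_r$ be distinct positive numbers.
Let $g_0,\ldots,g_n$ be Laurent polynomials in $z$ whose coefficients are real analytic functions of $\eps$ near $0$,
with $\varphi_{b_j,\eps}(g_i)=0$ for all $i,j,\eps$. Write $g_c=\sum_ic_ig_i$.
Suppose that, at $\eps=0$, there is a unique $c^0\in\bP^n$ such that $g_{c^0}$ vanishes to order at least $\lambda_j$
at each $b_j$, and that these orders are exactly $\lambda_j$. Then, for small real $\eps\ne0$, the system
\begin{equation}\label{eq:curvejets}
g_c^{(\nu)}(s_j)\,=\,0\qquad\hbox{for $\,1\le j\le r\,$ and $\,0\le\nu<\lambda_j$}
\end{equation}
has $\lambda_1\cdots\lambda_r$ distinct nondegenerate real solutions $(c,s)$ which tend to $(c^0,b)$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Consider the $n$ linear forms $u_{j\nu}=g_c^{(\nu)}(b_j)/\nu!$ in $c$, where $1\le\nu<\lambda_j$.
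At $\eps=0$ we have $g_c(b_j)=0$ for all $c$, so the only common zero of the $u_{j\nu}$ is $c^0$.
Hence $c^0$ is real. For small $\eps$, the $u_{j\nu}$ are affine coordinates on a real affine chart of $\bP^n$ containing $c^0$.
We substitute
\[
u_{j\nu}\,=\,\eps^{\lambda_j-\nu}v_{j\nu},\qquad s_j\,=\,b_j+\eps\sigma_j,\qquad
q_j(w)\,=\,\eps^{-\lambda_j}g_c(b_j+\eps w).
\]
Then $c$ is analytic in $(\eps,v)$, and it equals $c^0$ at $\eps=0$.
By Taylor's formula, $q_j(w)-q_j(0)$ extends analytically to $\eps=0$, where it equals
\[
\kappa_jw^{\lambda_j}+\sum_{\nu=1}^{\lambda_j-1}v_{j\nu}w^\nu
\qquad{\rm with}\qquad\kappa_j\,=\,g_{c^0}^{(\lambda_j)}(b_j)/\lambda_j!\,\ne\,0 .
\]
The hypothesis $\varphi_{b_j,\eps}(g_c)=0$ becomes $\varphi_{0,1}(q_j)=0$.
This expresses $q_j(0)$ through higher derivatives of $q_j$. So $q_j$ itself extends analytically to $\eps=0$.

The system \eqref{eq:curvejets} now reads $q_j^{(\nu)}(\sigma_j)=0$ for $0\le\nu<\lambda_j$.
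At $\eps=0$ it decouples into one system for each $j$.
The equations with $\nu\ge1$ are linear and triangular in the unknowns $v_{j\nu}$, with diagonal entries $\nu!$.
We use them to eliminate these unknowns. The result is
$q_j(w)=\kappa_j(w-\sigma_j)^{\lambda_j}+q_j(\sigma_j)$.
Applying $\varphi_{0,1}$ and using \eqref{eq:phiHe}, we find
$q_j(\sigma_j)=-\kappa_j\He_{\lambda_j}(-\sigma_j)$.
Thus the remaining equation $q_j(\sigma_j)=0$ has $\lambda_j$ simple real roots.
We have found $\lambda_1\cdots\lambda_r$ nondegenerate real solutions $(v,\sigma)$ at $\eps=0$.
They persist for small real $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
We identify binary forms with polynomials in $z$ of degree at most $d$.
Fix a set $B$ of $d-n$ positive numbers. Let $V_\eps$ be the common kernel of the functionals $\varphi_{b,\eps}$ for $b\in B$.
These are independent at $\eps=0$, so $V_\eps$ has a real basis $g_0,\ldots,g_n$ that is analytic in $\eps$.
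The space $V_0$ consists of the multiples of $\prod_{b\in B}(z-b)$.

Let $\lambda\in\Lambda$, and choose an ordered tuple of distinct elements $b_1,\ldots,b_r$ of $B$.
There are $(d-n)!/(d-k)!$ choices. Each satisfies the hypothesis of Lemma \ref{lem:base}, with
\[
g_{c^0}\,=\,\prod_{b\in B}(z-b)\cdot\prod_{j=1}^r(z-b_j)^{\lambda_j-1}.
\]
Altogether we obtain $|\Aut(\lambda)|\cdot J_\lambda$ nondegenerate real solutions of \eqref{eq:curvejets}.
For each of them, $g_c=G_sh$, where $h$ is close to a polynomial of degree $d-k$ whose roots are the unused elements of $B$.
So $g_c$ has type $\lambda$, and all its roots are real.

To see that the list is complete, we regard the condition $G_sh\in V_\eps$ as a system in the unknowns
$(s,h)\in(\bP^1)^r\times\bP^{d-k}$. It has $d-n=r+(d-k)$ equations of multidegree $(\lambda_1,\ldots,\lambda_r,1)$.
Its B\'ezout number is therefore $|\Aut(\lambda)|\cdot J_\lambda$.
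Near our solutions, the substitution $g_c=G_sh$ identifies its solution scheme with that of \eqref{eq:curvejets}.
So they are nondegenerate here too, and by B\'ezout's inequality there are no others.
All of this persists under small real perturbations of $V_\eps$.
\end{proof}

The space $V$ defines a hypersurface of bidegree $(1,d)$ in $\bP^n\times\bP^1$.
The other bidegrees follow by pulling back.

\begin{corollary}
Let $e\ge1$. There is a nonempty open set of real forms $F(x,z)$ of bidegree $(e,d)$ on $\bP^n\times\bP^1$
such that, for every $\lambda\in\Lambda$, the binary form $F(x,\,\cdot\,)$ has type $\lambda$ at exactly
$e^nJ_\lambda$ points $x\in\bP^n$, and all these points are real.
\end{corollary}

\begin{proof}
The forms $c_0=x_0^e$ and $c_i=\prod_{j=1}^e(x_i-jx_0)$ for $i\in[n]$ define a finite map $\bP^n\to\bP^n$ of degree $e^n$.
Its fiber over $[1:0:\cdots:0]$ consists of $e^n$ distinct real points, and the same holds over all nearby real points.
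Take $V=V_\eps$ as above. It has finitely many sections of excess $n$.
Choose a real basis $g_0,\ldots,g_n$ in which each of them has a nonzero coefficient of $g_0$.
After multiplying $g_1,\ldots,g_n$ by a large constant, their coordinates are close to $[1:0:\cdots:0]$.
Then $F=\sum_ic_i(x)g_i(z)$ has the desired property.
All points $(x,s)$ of the compact space $\bP^n\times(\bP^1)^r$ at which $G_s$ divides $F(x,\,\cdot\,)$
are nondegenerate solutions of \eqref{eq:jets}. Hence the property is stable under small real perturbations.
\end{proof}

\section{Polytopes and Patchworking}\label{sec6}

We finally pass to the sparse setting of \cite{EMM,EVY}.
Let $Q\subset\bR^{n+1}$ be a lattice polytope of dimension $n+1$, and let $f(x_1,\ldots,x_n,z)$
be a Laurent polynomial with Newton polytope $Q$. By a {\em cusp} of $f$ we mean a nondegenerate solution
in $(\bC^*)^{n+1}$ of the system
\begin{equation}\label{eq:cusps}
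f\,=\,\partial_zf\,=\,\cdots\,=\,\partial_z^nf\,=\,0 .
\end{equation}
The number of complex cusps for general $f$ is determined in \cite{EVY}. We only need an upper bound.
The equations \eqref{eq:cusps} can be replaced by $(z\partial_z)^\nu f=0$ for $0\le\nu\le n$, and these are all supported in $Q$.
By the Bernstein--Kouchnirenko Theorem \cite{Ber}, there are at most $(n+1)!\,\vol(Q)$ cusps,
where $\vol$ denotes Euclidean volume. For large dilates of $Q$, real cusps nearly attain this bound.

\begin{theorem}\label{thm:toric}
There is a constant $C$, depending only on $Q$, such that for every integer $m\ge1$
some real Laurent polynomial with Newton polytope $mQ$ has at least
\[
(n+1)!\,\vol(Q)\,m^{n+1}\,-\,C\,m^n
\]
real cusps. In particular, the proportion of real cusps tends to one as $m\to\infty$.
\end{theorem}

\begin{example}[An empty tetrahedron]
The dilation cannot be omitted. For $v\ge1$, the Newton polytope of $f=c_0+c_1z+c_2xz^2+c_3xy^vz^3$
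has no lattice points besides its four vertices. At a cusp $(x,y,s)$ we have $f=c_0(1-z/s)^3$.
This identity determines $s$, $x$ and $y^v$. Hence there are $v$ cusps, and at most two of them are real.
\end{example}

The proof glues rational curves by Viro's patchworking method, in the form
used for square systems in \cite{Stu}. Patchworking for systems like \eqref{eq:cusps} also appears in \cite[Section 3.2]{EMM}.
We subdivide only in the $x$-directions, and we leave the $z$-direction to Lemma \ref{lem:base}.

\begin{proof}[Proof of Theorem \ref{thm:toric}]
Let $\Phi$ be the set of linear forms $a_i$ and $a_i-a_j$ $(i<j)$ on $\bR^n$.
Their integer level sets cut $\bR^n$ into unimodular simplices, called {\em alcoves}. Each alcove lies in a unit cube.
An alcove $\Delta$ is defined by inequalities $\gamma_u\le u\le\gamma_u+1$, where $u\in\Phi$ and $\gamma_u\in\bZ$. Set
\[
\omega(a)\,=\,\sum_{u\in\Phi}u(a)^2\qquad{\rm and}\qquad
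\omega_\Delta(a)\,=\,\sum_{u\in\Phi}\bigl(u(a)-\gamma_u\bigr)\bigl(u(a)-\gamma_u-1\bigr).
\]
The function $\omega_\Delta$ is zero at the vertices of $\Delta$ and positive at all other lattice points.
Up to an additive constant, it equals $\omega(a)+\langle v_\Delta,a\rangle$ for some $v_\Delta\in\bZ^n$.
Different alcoves have different vectors $v_\Delta$, since the minimizers of this function on $\bZ^n$ are the vertices of $\Delta$.

We first choose the coefficients of $f$ as a polynomial in $x$.
Let $A$ be the set of $a\in\bZ^n$ such that $(a,j)\in mQ$ for at least $n+2$ integers $j$.
These integers form an interval $\{\alpha_a,\ldots,\beta_a\}$. For $a\in A$ put
\[
I_a\,=\,\{\alpha_a+n+1,\ldots,\beta_a\}\qquad{\rm and}\qquad
g_a(z)\,=\,z^{\alpha_a}\,h_a(z)\prod_{j\in I_a}(z-2^j),
\]
where the $h_a$ are generic real polynomials of degree $n$.
Then $g_a$ lies in the span of $z^{\alpha_a},\ldots,z^{\beta_a}$.
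On this span, the functionals $\varphi_{2^j,\eps}$ with $j\in I_a$ are independent at $\eps=0$.
Hence $g_a$ extends to a real analytic family $g_{a,\eps}$ in their common kernel.

Call a pair $(\Delta,j)$ {\em good} if every vertex $a$ of the alcove $\Delta$ lies in $A$ and satisfies $j\in I_a$.
For such a pair, consider the square matrix with entries $g_a^{(\nu)}(2^j)$.
Its rows are indexed by $\nu=1,\ldots,n+1$, and its columns by the vertices $a$ of $\Delta$.
Since $g_a/h_a$ has a simple zero at $2^j$, the column indexed by $a$ is an invertible linear function of $h_a$.
By genericity, all minors of the matrix are nonzero.
So the first $n$ rows have a unique kernel vector $c^0$ up to scaling. It has no zero coordinate,
and it is not annihilated by the last row. Lemma \ref{lem:base} therefore applies with $\lambda=(n+1)$ and $b_1=2^j$.
It yields $n+1$ nondegenerate real solutions $(c,s)$, where $c$ has nonzero coordinates and $s$ is close to $2^j$.
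Fix one small $\eps>0$ that works for all good pairs.

Since $\Delta$ is unimodular, the monomials $x^a$ at its vertices define an isomorphism, over $\bR$,
from $(\bC^*)^n$ onto the dense torus of $\bP^n$. Hence the Laurent polynomial
\[
f_\Delta\,=\sum_{a\in\Delta\cap A}x^a\,g_{a,\eps}(z)
\]
has $n+1$ real cusps for each $j$ such that $(\Delta,j)$ is good.
Cusps for different $j$ have different $z$-coordinates.

Next we glue. For $\tau>0$ let
\[
f\,=\,\sum_{a\in A}\tau^{\omega(a)}\,x^a\,g_{a,\eps}(z).
\]
This is supported in $mQ$. Substitute $x=\tau^{v_\Delta}x'$, coordinate by coordinate.
Up to a power of $\tau$, the result is $\sum_a\tau^{\omega_\Delta(a)}(x')^ag_{a,\eps}(z)$,
which tends to $f_\Delta(x',z)$ as $\tau\to0$. The substitution commutes with $\partial_z$.
So, for small $\tau$, each real cusp of $f_\Delta$ gives a real cusp of $f$.
Cusps from different alcoves are distinct, because $x'$ converges to a point in the torus and the vectors $v_\Delta$ differ.
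All these cusps persist when we add small multiples of the vertex monomials of $mQ$.
Thus we may assume that $f$ has Newton polytope $mQ$.

It remains to count good pairs. The prisms $\Delta\times[j-1,j]$ tile $\bR^{n+1}$, and each has volume $1/n!$.
The pair $(\Delta,j)$ is good whenever the taller prism $\Delta\times[j-n-1,j]$ lies in $mQ$.
The taller prism has diameter at most $2n+1$. Hence the prisms of good pairs cover all points of $mQ$
at distance greater than $2n+1$ from its boundary. The other points of $mQ$ fill a volume of $O(m^n)$.
There are thus at least $n!\,\vol(Q)\,m^{n+1}-O(m^n)$ good pairs. Each contributes $n+1$ real cusps.
\end{proof}

Two questions remain. Theorem \ref{thm:range} treats one type at a time, and we do not know
which pairs of numbers of real cusps and real nodes occur together on a contour.
We also do not know whether, for every $Q$ and all large $m$, a general real polynomial with Newton polytope $mQ$
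can be chosen to have only real cusps.

\end{document}
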